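# An elementary proof that Landau's function has bounded gaps between its jumps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $g(n)$ be the largest order of a permutation of $n$ letters. Call $m$ a *jump* if $g(m)>g(m-1)$, and let $n_1<n_2<\cdots$ be the jumps. Nicolas [Ni] proved that
$$\liminf_{k\to\infty}\,(n_{k+1}-n_k)<\infty .$$

**Previous proofs.** I know of two.

1. Nicolas's own proof gives the bound $20000$. It uses an extension of Selberg's theorem on primes in almost all short intervals, which rests on zero-density estimates for $\zeta(s)$. It also uses a two-dimensional sieve bound for prime pairs and a second-moment estimate for the singular series.
2. Nicolas also observed that the theorem would follow from bounded gaps between primes. These were later established by Zhang [Zh] and Maynard [Ma]. This route gives the bound $246$ by [Po], and $240$ by Stadlmann's preprint [St]. Further announced improvements are listed in [Le]. The deduction is short, but it depends on a much deeper theorem.

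**What is new.** We give a short, elementary and self-contained proof, which also yields a better constant.

> **Theorem 1.** $n_{k+1}-n_k\le 12$ for infinitely many $k$.

The only facts needed about the distribution of primes are Chebyshev's lower bound and a weak Brun–Titchmarsh inequality. Both are proved below. We do not use the prime number theorem, zeros of $L$-functions, or any estimate for prime pairs.

The simplification comes from exchanging several primes at once. Nicolas produces close jumps by replacing one prime factor of an extremal integer by another prime. He must therefore show that the differences of primes near a given point have positive density. If $O(\log x)$ primes near $x$ are replaced, it is enough to bound a *greatest common divisor* of differences. A large common divisor would put too many primes in one residue class.

The proof of Theorem 1 occupies §§2–5. In §6 we add one published analytic estimate to obtain a statement conjectured in [Ni, §1]. That section is not needed for Theorem 1.

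> **Theorem 2.** $n_{k+1}-n_k=2$ for infinitely many $k$.

Nicolas's further conjecture that the lower limit equals $1$ is not addressed here.

**Credit.** Lemma 1 and the definition preceding it are a condensed form of Nicolas's "benefit" argument [Ni, §§4–5], which goes back to Ramanujan's superior highly composite numbers. We prove the lemma from scratch. Lemma 2 is in the spirit of the "almost divisors" used for dense subset sums (see [BW]). Its proof borrows the standard argument bounding the diameter of a graph of large minimum degree. Lemma 3 is classical, and its proof is Selberg's sieve written with Ramanujan sums.

**Notation.** The letter $p$ denotes a prime. For a finite set $U$, we write $\Sigma U$ and $\Pi U$ for its sum and product. All implied constants are absolute. Let $\ell$ be the additive function with $\ell(1)=0$ and $\ell(p^k)=p^k$ for $k\ge1$. The least number of letters needed for a permutation of order $M$ is $\ell(M)$, which gives Landau's formula
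$$g(n)=\max\{M:\ell(M)\le n\}.$$
In particular, $\ell(g(m))=m$ whenever $m$ is a jump.

## 2. Exchanges of primes give jumps

Call an integer $x\ge 8$ *good* if
$$\Big|p^k-p^{k-1}-\frac{x}{\log x}\log p\Big|>x^{0.499}\qquad\text{for all } p \text{ and all } k\ge2, \tag{1}$$
and *bad* otherwise.

An *exchange at $x$* is a pair $(P,Q)$, where $P$ is a finite set of primes $>x$, $Q$ is a set of primes $\le x$, and $|P|=|Q|$. Both sets may be empty. The *cost* of the exchange is
$$\Sigma P-\Sigma Q=\sum_{p\in P\cup Q}|p-x|.$$

**Lemma 1.** *Let $x$ be a sufficiently large good prime, and put $D=x^{0.499}$. There is an integer $n\ge x$ such that, for integers $0\le d\le D$, the number $n+d$ is a jump if and only if $d$ is the cost of an exchange at $x$.*

*Proof.* Put $\rho=x/\log x$ and $c(p^k)=\ell(p^k)-\ell(p^{k-1})-\rho\log p$ for $k\ge1$. Then $\ell(M)-\rho\log M$ is the sum of $c(p^k)$ over all prime powers dividing $M$.

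We have $c(p)\le c(p^2)\le\cdots$, and only finitely many prime powers have $c(p^k)\le0$. So there is a positive integer $N$ such that $p^k\mid N$ exactly when $c(p^k)\le 0$. Put $n=\ell(N)$. For every $M$,
$$\ell(M)-n-\rho\log\frac MN=\sum|c(p^k)|, \tag{2}$$
where the sum is over the prime powers dividing exactly one of $M$ and $N$.

The convex function $h(t)=t-\rho\log t$ vanishes at $x$ and has $h'(t)\ge\frac12$ for $t\ge x/2$. On $[2,x/2]$ it is therefore at most $\max(2-\rho\log2,\,-x/4)<-D$. Since $c(p)=h(p)$, the primes dividing $N$ are exactly those $\le x$, so $n\ge x$. It also follows that
$$|c(p)|\le D\quad\Longrightarrow\quad |p-x|\le 2|c(p)|. \tag{3}$$
A prime $p\in[x/2,x]$ divides $N$ only once, because $c(p^2)\ge p^2-p-x>0$.

An exchange $(P,Q)$ of cost $d\le D$ thus gives an integer $M=N\,\Pi P/\Pi Q\ge N$ with
$$\ell(M)=n+d,\qquad x\log\frac MN=d+O\Big(\frac{D^2}{x}\Big)=d+o(1). \tag{4}$$
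Here we used $|P|=|Q|$ and $x\log(p/x)=p-x+O((p-x)^2/x)$.

Conversely, *every $M\ge N$ with $\ell(M)\le n+D$ arises in this way.* For such $M$, the sum in (2) is at most $\ell(M)-n\le D$. By (1), it has no term with $k\ge2$. Hence $M=N\,\Pi P/\Pi Q$ for a set $P$ of primes $>x$ and a set $Q$ of primes $\le x$. By (3), $\sum_{p\in P\cup Q}|p-x|\le2D$. Now
$$0\le \ell(M)-n=(|P|-|Q|)\,x+\sum_{p\in P\cup Q}|p-x|\le D$$
forces $|P|=|Q|$, as claimed.

Let $0\le d\le D$. If $n+d$ is a jump, the claim applied to $M=g(n+d)$ shows that $d$ is a cost. If $d$ is a cost, take $M$ as in (4). Were $g(n+d-1)\ge M$, this number would come from an exchange of cost at most $d-1$, and (4) would make it smaller than $M$. Hence $g(n+d-1)<M\le g(n+d)$. ∎

## 3. Bézout's identity in a dense set

**Lemma 2.** *Let $K\ge1$ and $H\ge720K^3$. Let $A$ be a set of at least $H/K$ integers in an interval of length $H$. Then there is an integer $q\ge1$ such that:*

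*(i) all but at most $360K^2$ elements of $A$ lie in one residue class modulo $q$;*

*(ii) $q=\Sigma V-\Sigma U$ for some sets $U,V\subseteq A$ with $|U|=|V|\le30K$.*

*Proof.* Let $S$ be the set of integers having at least $120K$ representations $b-a$ with $a,b\in A$. Then $S=-S\subseteq[-H,H]$.

At most $(2H+1)\cdot120K\le360HK$ pairs $(a,b)$ have $b-a\notin S$. So there is an $a\in A$ such that $b-a\in S$ for all but at most $360K^2$ elements $b\in A$. Consequently
$$|S|\ge H/K-360K^2\ge H/(2K),$$
and (i) holds with $q=\gcd S$. Note that $1\le q\le H$.

Write $q=d_1+\dots+d_r$ with all $d_i\in S$ and $r$ minimal. We can order the terms so that all partial sums $s_0=0,s_1,\dots,s_r$ lie in $[-H,H]$. To do so, whenever $s_i\neq0$, take next a term of the opposite sign. If none remains, the later partial sums move monotonically to $q$.

The translates $s_0+S,\ s_3+S,\ s_6+S,\dots$ are disjoint. Otherwise some $s_j-s_i$ with $j-i\ge3$ would be a sum of two elements of $S$, contradicting the minimality of $r$. These translates lie in $[-2H,2H]$, so
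$$\frac r3\cdot\frac H{2K}\le4H+1\le5H,$$
which gives $r\le30K$.

Finally, choose representations $d_i=v_i-u_i$ with $u_i,v_i\in A$ one at a time, never reusing an element. This is possible because each element already used rules out at most two representations, so fewer than $4r\le120K$ are ruled out. Take $U=\{u_1,\dots,u_r\}$ and $V=\{v_1,\dots,v_r\}$. ∎

## 4. A weak Brun–Titchmarsh inequality

This textbook estimate is proved only to keep the paper self-contained.

**Lemma 3.** *For $H\ge2$ and $q\ge1$, the number of primes lying in a given interval of length $H$ and a given residue class modulo $q$ is at most*
$$\frac{H}{0.49\,\varphi(q)\log H}+O(H^{0.99}).$$

*Proof.* Put $R=H^{0.49}$, and let $m$ run over the squarefree positive integers $\le R$ coprime to $q$. Define
$$f_m(j)=\prod_{p\mid m}\frac{1-p\,\mathbf 1_{p\mid j}}{p-1},\qquad f=\sum_m f_m,\qquad G=\sum_m\frac1{\varphi(m)}\ge1 .$$
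The factor belonging to $p$ is periodic in $j$, with mean $0$ and mean square $1/(p-1)$. By the Chinese remainder theorem, the $f_m$ are orthogonal and $f^2$ has mean $G$.

Expand $f^2$ as a linear combination of functions $\mathbf 1_{e\mid j}$ with $(e,q)=1$. Since $\prod_{p\mid m}\frac{p+1}{p-1}\ll m^{0.01}$, the coefficients have total absolute value $O(R^{2.02})=O(H^{0.99})$. Each $\mathbf 1_{e\mid j}$ has mean $1/e$, and its sum over the given interval and class is $H/(qe)+O(1)$. The sum of $f^2$ over that set is therefore $GH/q+O(H^{0.99})$.

Every prime $j>R$ has $f(j)=G$. So the number of primes in the set is at most $H/(qG)+O(H^{0.99})$. Finally, expanding $1/\varphi(m)$ and $q/\varphi(q)$ as products of geometric series gives
$$\frac{qG}{\varphi(q)}\ge\sum_{j\le R}\frac1j\ge\log R. \qquad ∎$$

## 5. Proof of Theorem 1

Let $X$ be a large integer and put $H=X^{0.498}$.

**Step 1: few integers are bad.** Suppose that $8\le x\le X$ and that (1) fails for $p,k$. Then $p\le x$, since otherwise $p^k-p^{k-1}\ge px>x\log p+x$. Hence
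$$p^k/2\le p^k-p^{k-1}\le2X,$$
which leaves $O(\sqrt X\log X)$ pairs $(p,k)$.

The derivative of $x/\log x$ is at least $1/(2\log X)$ on $[8,X]$. So each pair accounts for $O(X^{0.499}\log X)$ integers $x$. Thus
$$\#\{x\le X: x\text{ is bad}\}\ll X^{0.999}\log^2X. \tag{5}$$

**Step 2: some interval contains many good primes.** By Legendre's formula, every prime power dividing $\binom X{\lfloor X/2\rfloor}$ is at most $X$. Hence $X^{\pi(X)}\ge2^X/(X+1)$, which gives Chebyshev's bound
$$\pi(X)\ge(\log2-o(1))\,X/\log X.$$
Discard the bad primes and the primes $\le X/\log^2X$. By (5), this removes $o(X/\log X)$ primes. Cover $(0,X]$ by $\lceil X/H\rceil$ intervals of length $H$. Since $\log2>0.69$, the pigeonhole principle gives a set $A$ with the following property.

> $(*)$ $A$ consists of at least $0.69H/\log X$ good primes, all exceeding $X/\log^2X$ and lying in one interval of length $H$.

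**Step 3: two sums of primes are close.** Apply Lemma 2 to $A$ with $K=2\log X$, obtaining $q,U,V$. Part (i) and Lemma 3 give
$$0.69\le\frac1{0.49\cdot0.498\cdot\varphi(q)}+o(1).$$
Since $1/(0.49\cdot0.498\cdot6)<0.684$, we have $\varphi(q)\le5$. Therefore $q\le12$.

**Step 4: two jumps are close.** Put $r=|U|=|V|\ge1$. Let $W$ consist of the $r$ smallest elements of $U\cup V$, and let $x=\max W$. Then $x$ is a good prime, and
$$(U\setminus W,\ W\setminus U)\qquad\text{and}\qquad(V\setminus W,\ W\setminus V)$$
are exchanges at $x$. Their costs are $d=\Sigma U-\Sigma W$ and $\Sigma V-\Sigma W=d+q$. Both costs are at most
$$rH\le60X^{0.498}\log X<x^{0.499}.$$
By Lemma 1, both $n+d$ and $n+d+q$ are jumps, for some $n\ge x>X/\log^2X$. Since $1\le q\le12$ and $X$ is arbitrarily large, Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Keep $H=X^{0.498}$ and put
$$E(y)=\sum_{q\le12}\ \max_{(a,q)=1}\Bigg|\sum_{\substack{y<p\le y+H\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p-\frac H{\varphi(q)}\Bigg|.$$
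We use the following special case of a theorem of Koukoulopoulos [Ko, Theorem 1.2, with $\theta=0.498$ and $\epsilon=0.1$]:
$$\int_X^{2X}E(y)\,dy\ll\frac{HX}{\log X}.$$

Let $b(y)$ be the number of bad integers in $(y,y+H]$. Applying (5) with $3X$ in place of $X$ gives $\int_X^{2X}b(y)\,dy\ll HX^{0.999}\log^2X$. Hence some $y\in[X,2X]$ satisfies
$$E(y)+b(y)\log X\ll H/\log X.$$

Let $A$ be the set of good primes in $(y,y+H]$. Then $|A|\sim H/\log X$. Moreover, for each $q\le12$, every residue class modulo $q$ contains at most $(1/\varphi(q)+o(1))|A|$ elements of $A$.

This set satisfies $(*)$, which is all that Steps 3 and 4 used. They give a number $q\le12$ and jumps $n+d$ and $n+d+q$. By Lemma 2(i), all but $o(|A|)$ elements of $A$ lie in one class modulo $q$. So $\varphi(q)=1$, that is, $q\le2$.

An exchange at $x$ of cost at most $x^{0.499}$ involves an even number of primes, all odd, so its cost is even. Thus $d$ is even and $q=2$. By Lemma 1, $n+d+1$ is not a jump. So $n+d$ and $n+d+2$ are consecutive jumps, and they tend to infinity with $X$. ∎
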